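\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Frieze maps]{Frieze maps: the Galois groupoid and a Torelli theorem for wild acyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G60; Secondary 13F60, 14E07, 37J30}

\begin{abstract}
The frieze variety of an acyclic quiver is the closure of one orbit of a birational map, the frieze map. We prove two theorems about this map in wild type.

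First, its Galois groupoid is as large as possible. After symplectic reduction, the jets of its iterates are Zariski dense, to every order, among the jets of all symplectic transformations. This property characterizes wild quivers, and it rules out all first integrals and all invariant fibrations, foliations and connections.

Second, the map determines the representation theory. Two wild quivers have birationally conjugate frieze maps if and only if their path algebras are derived equivalent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q$ be a connected acyclic quiver with vertices $1,\dots,n$, where $n\ge2$ and every arrow goes from a larger label to a smaller one. Its friezes are the solutions of
\begin{equation}\label{eq frieze}
x_i(t+1)\,x_i(t)=1+\prod_{j\to i}x_j(t)\prod_{j\leftarrow i}x_j(t+1).
\end{equation}
One step of this recursion is a birational map $\phi=\phi_Q$ of the torus $(\CC^*)^n$, which we call the \emph{frieze map}. Lee, Li, Mills, Schiffler and Seceleanu \cite{LLMSS} defined the frieze variety as the Zariski closure of the orbit of $(1,\dots,1)$. They showed that its dimension separates the finite, tame and wild representation types, and they asked how far the geometry reflects the representation theory of $Q$.

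We take up this question for the map $\phi$ itself. Which algebraic structures does it preserve? How much of $Q$ can be recovered from it?

One invariant structure is always present, namely the form
\[\omega=\sum_{j\to i}d\log x_i\wedge d\log x_j .\]
Its kernel is tangent to a subtorus. The quotient by this subtorus is a symplectic torus $S$, whose dimension $d\ge2$ is the rank of the exchange matrix of $Q$. The frieze map descends to a symplectic birational map $\psi$ of $S$, the \emph{reduced frieze map}; see \cite{FH}. If the exchange matrix is invertible over $\QQ$, then $\psi=\phi$.

For $p\in S$, let $\Symp_k(p)$ be the variety of $k$-jets at $p$ of local biholomorphisms of $S$ that preserve $\omega$, with arbitrary target. It contains the jets $j^k_p\psi^t$ of all iterates that are local isomorphisms at $p$. As usual, \emph{very general} means outside a countable union of proper subvarieties.

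\begin{theorem}\label{thm main}
Let $Q$ be a connected acyclic quiver with at least two vertices.
\begin{itemize}
\item[{\rm(a)}] In finite type, $\psi$ has finite order.
\item[{\rm(b)}] In tame type, $\psi$ has infinite order and fixes a nonconstant rational function.
\item[{\rm(c)}] In wild type, for all $k\ge0$, $q\ge1$ and very general $(p_1,\dots,p_q)\in S^q$, the set
\[\big\{(j^k_{p_1}\psi^t,\dots,j^k_{p_q}\psi^t) : t\ge0\big\}\]
is Zariski dense in $\Symp_k(p_1)\times\cdots\times\Symp_k(p_q)$.
\end{itemize}
\end{theorem}

Parts (a) and (b) follow quickly from \cite{FZ} and \cite{KS}, and the new statement is (c). The Zariski closures of the jets of the iterates of a rational map form its \emph{Galois groupoid} in the sense of Malgrange \cite{Mal,Cas}. Thus $Q$ is wild exactly when the Galois groupoid of $\psi$ is the full symplectic groupoid. Here are some concrete consequences.

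\begin{corollary}\label{cor main}
Let $Q$ be wild, and let $0<e<d$.
\begin{itemize}
\item[{\rm(1)}] Every $\psi$-invariant rational function is constant. Every $\psi$-invariant rational $2$-form is a constant multiple of $\omega$.
\item[{\rm(2)}] The map $\psi$ preserves no algebraic distribution of rank $e$, and no rational affine connection.
\item[{\rm(3)}] There is no algebraic family of $e$-dimensional subvarieties, with dense union, whose general members are permuted by $\psi$. In particular, $\psi$ preserves no nontrivial rational fibration.
\end{itemize}
\end{corollary}

Our second result is a Torelli theorem.

\begin{theorem}\label{thm torelli}
For connected wild acyclic quivers $Q$ and $Q'$, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] There is a birational map $h$ with $h\circ\phi_Q=\phi_{Q'}\circ h$.
\item[{\rm(ii)}] Up to isomorphism, $Q'$ is obtained from $Q$ by reflections at sinks and sources.
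\item[{\rm(iii)}] The path algebras $\CC Q$ and $\CC Q'$ are derived equivalent.
\end{itemize}
\end{theorem}

The equivalence of (ii) and (iii) is due to Happel \cite{Hap}. In (i), the map $h$ is not assumed to respect cluster variables, positivity or $\omega$.

Both proofs start from an observation of \cite{LLMSS}: the logarithm of a large frieze is governed by the Coxeter matrix. We use it at both ends of time. As $t\to+\infty$, and again as $t\to-\infty$, the frieze map is formally conjugate to a monomial map. The two conjugacies differ by an infinite product $C$ of mutations, with one factor for each vertex of the repetition quiver. We show that these factors can be ordered by slope.

For Theorem \ref{thm main}(c), we prove that the leading term of a differential invariant is fixed by $C$, and then by the factors of each slope separately. The corresponding Hamiltonian vector fields generate all symplectic jets. For Theorem \ref{thm torelli}, we show that a conjugacy identifies the two products $C$, and we read off the quiver from the factors. The strategy is modelled on Poincar\'e's splitting of separatrices and on Ramis's density theorem for Stokes operators. The uniqueness of a factorization by slopes is an idea of Kontsevich and Soibelman \cite{KoS}.

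Frieze varieties with other initial values were studied by Igusa and Schiffler \cite{IS}, who constructed them from invariant Laurent polynomials, and by Liu \cite{Liu} in affine type. In wild type, Ishibashi and Kano \cite{IK} showed that the algebraic entropy of $\phi$ is the logarithm of the spectral radius of the Coxeter matrix. This number does not determine $Q$; see Section \ref{ex cospectral}. Conserved quantities and dynamics in rank two are the subject of \cite{MO,GKQR}. The closest precedent for Theorem \ref{thm main}(c) is due to Cantat and Loray \cite{CL}, who treated the mapping class group acting on cubic surfaces and deduced the irreducibility of Painlev\'e VI. Galois-theoretic obstructions to the integrability of symplectic maps were given in \cite{CR}. We know of no earlier computation of the Galois groupoid, or of the conjugacy class, of a wild frieze map.

Section \ref{sect prelim} constructs the product $C$. Theorem \ref{thm main} and its corollary are proved in Section \ref{sect galois}, and Theorem \ref{thm torelli} in Section \ref{sect torelli}. Section \ref{sect examples} contains examples.

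\section{Preliminaries}\label{sect prelim}

All varieties are complex. We use the same letter for a birational self-map and for its action on functions, and products such as $\theta_1\cdots\theta_nE$ denote compositions of field automorphisms. Sums and products over arrows count multiplicities, and $[a]_+=\max(a,0)$.

\subsection{The repetition quiver}\label{sect rep}
The \emph{repetition quiver} $\widehat Q$ has vertex set $\ZZ$ and translation $s\mapsto s+n$. For $s<r<s+n$, it has one arrow $s\to r$ for each edge of $Q$ that joins the residues of $s$ and $r$ modulo $n$. The arrows $s\to r$ correspond bijectively to the arrows $r\to s+n$. From now on, arrows are arrows of $\widehat Q$. A \emph{window} is a set of $n$ consecutive integers.

With $x_{i+nt}=x_i(t)$ we have $\phi(x_s)=x_{s+n}$, and \eqref{eq frieze} gives
\begin{equation}\label{eq Y}
x_sx_{s+n}=1+Y_s,\qquad Y_sY_{s+n}=\prod_{s\to r}(1+Y_r),\qquad\text{where } Y_s=\prod_{s\to r}x_r .
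\end{equation}

A \emph{renumbering} is another identification of the vertices of $\widehat Q$ with $\ZZ$ for which the translation is $s\mapsto s+n$ and all arrows increase. It replaces $Q$ by a quiver obtained through reflections, and the initial cluster by the result of the corresponding mutations. It changes neither the field automorphism $\phi$ nor the form $\omega$. In particular, (ii) implies (i) in Theorem \ref{thm torelli}, and we may renumber freely in all proofs. Two connected acyclic quivers are related by reflections if and only if their repetition quivers are isomorphic as translation quivers \cite{Hap}.

\subsection{The monomial part of the frieze map}
We separate each mutation into a monomial part and a remainder, as in \cite{FG}. Define Laurent monomials $z_s$ and $Z_s$ by $z_s=x_s$ for $1\le s\le n$ and
\[z_sz_{s+n}=\prod_{s\to r}z_r=Z_s\qquad(s\in\ZZ).\]
The $z_s$ in any window form a basis of the character lattice. We write $v(z^m)=v(m)$ for the pairing of a cocharacter $v$ with a character $z^m$. Let $E$ be the monomial map with $E(z_s)=z_{s+n}$. It acts on cocharacters by $(Ev)(z_s)=v(z_{s+n})$, and the matrix of this action is the Coxeter matrix $\Phi$ of \cite{LLMSS}.

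Let $\beta_s$ be the cocharacter with $\beta_s(z_r)=0$ for $s<r<s+n$ and $\beta_s(z_{s+n})=1$. Then $\beta_s(Z_s)=0$ and $\beta_s(z_s)=-1$. Define a field automorphism by
\[\theta_s(z^m)=z^m(1+Z_s^{-1})^{\beta_s(m)} .\]
Let $M$ and $N$ be the character and cocharacter lattices of $S$, and let $K=\CC(S)$.

\begin{lemma}\label{lem basic}
\begin{itemize}
\item[{\rm(1)}] We have $\phi=\theta_1\cdots\theta_nE$ and $E\theta_s=\theta_{s+n}E$. Moreover $Y_s=\theta_1\cdots\theta_{s-1}(Z_s)$ for $s\ge1$.
\item[{\rm(2)}] The maps $E$ and $\theta_s$ preserve $\omega$, and $\omega(\beta_s,\cdot)=-d\log Z_s$. The characters $Z_1,\dots,Z_n$ span $M_\QQ$.
\item[{\rm(3)}] For $s<r<s+n$, the number $\omega(\beta_s,\beta_r)=\beta_s(Z_r)=-\beta_r(Z_s)$ counts the paths from $s$ to $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The map $\theta_k$ fixes $z_s$ for $k<s<k+n$ and sends $z_{k+n}$ to $(1+Z_k)/z_k$. By induction on $k\ge0$, we get $x_s=\theta_1\cdots\theta_k(z_s)$ for $k<s\le k+n$. This gives the formulas for $\phi$ and $Y_s$. The remaining formula is immediate.

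(2) The terms of $\omega$ involving $z_1$ add up to
\[d\log z_1\wedge d\log Z_1=d\log Z_1\wedge d\log z_{n+1}.\]
Hence $\omega=\sum d\log z_s\wedge d\log z_r$, where the sum runs over the arrows $s\to r$ in any one window. This shows that $E$ preserves $\omega$. Using the window that starts at $s$, it also gives $\omega(\beta_s,\cdot)=-d\log Z_s$. So $\theta_s$ changes $\omega$ by a multiple of $d\log(1+Z_s^{-1})\wedge d\log Z_s=0$. Finally, the matrix $(\beta_s(z_{r+n}))_{1\le s,r\le n}$ is unitriangular. Thus $\beta_1,\dots,\beta_n$ is a basis, and $Z_1,\dots,Z_n$ span the image of $\omega$, which is $M_\QQ$.

(3) The numbers $\beta_s(z_{r+n})$, for $s\le r<s+n$, start with $1$ and satisfy the recursion that counts paths from $s$ to $r$. For $r>s$ they equal $\beta_s(Z_r)$.
\end{proof}

Therefore $E$ and the $\theta_s$ act on $S$, and $\psi=\theta_1\cdots\theta_nE$. Unless we say otherwise, we work on $S$ and regard $\beta_s$ as an element of $N$. We put $\Psi_t=\psi^tE^{-t}$, so that for $t>0$
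\begin{equation}\label{eq Psi}
\Psi_t=\theta_1\theta_2\cdots\theta_{nt},\qquad \Psi_{-t}=\theta_0^{-1}\theta_{-1}^{-1}\cdots\theta_{1-nt}^{-1}.
\end{equation}

For $\beta\in N_\CC$, let $\partial_\beta$ be the corresponding translation invariant vector field. The Hamiltonian vector field $X_f$ is defined by $\omega(X_f,\cdot)=df$. Thus $X_{z^m}=z^m\partial_{m^\sharp}$ for a linear isomorphism $m\mapsto m^\sharp$ from $M_\QQ$ to $N_\QQ$, and
\begin{equation}\label{eq ham}
X_{Z_s^{-k}}=kZ_s^{-k}\partial_{\beta_s},\qquad [X_{z^m},X_{z^{m'}}]=\pm\,\omega(m^\sharp,m'^\sharp)\,X_{z^{m+m'}} .
\end{equation}

\subsection{Coxeter eigenvectors and slopes}
In the rest of this section $Q$ is wild. We use the following result of Ringel and de la Pe\~na--Takane \cite{R,PT}; see also \cite[Lemma 4.1]{LLMSS}. The spectral radius $\rho$ of $E$ is greater than $1$. Both $\rho$ and $\rho^{-1}$ are simple eigenvalues, and they have eigenvectors $v^+$ and $v^-$ with $v^\pm(z_s)>0$ for all $s$.

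Put $L=\log\rho$ and write
\[v^\pm(z_s)=a_s\rho^{\pm\tau_s},\qquad a_{s+n}=a_s>0,\qquad\tau_{s+n}=\tau_s+1 .\]
We call $\tau_s$ the \emph{slope} of $s$. A slope function built from these two eigenvectors appears in \cite{HP}. Note that
\begin{equation}\label{eq vZ}
v^\pm(Z_s)=(1+\rho^{\pm1})\,a_s\rho^{\pm\tau_s}>0 .
\end{equation}

\begin{lemma}\label{lem slope}
If there is an arrow $s\to r$, then $0<\tau_r-\tau_s<1$.
\end{lemma}

\begin{proof}
An arrow $s\to r$ gives an edge $e$ of the underlying graph of $Q$, directed from the residue $i$ of $s$ to the residue $j(e)$ of $r$. Put $\delta_e=L(\tau_r-\tau_s-\frac12)$. Reversing the direction of $e$ changes the sign of $\delta_e$. The relation $z_sz_{s+n}=\prod z_r$ gives
\[\sum_e a_{j(e)}\exp(\pm\delta_e)=2a_i\cosh(L/2),\]
where $e$ runs over the edges at $i$, directed away from $i$. Let $\delta=\max_e\delta_e$, and suppose that $\delta\ge L/2$. For either sign,
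\begin{equation}\label{eq sinh}
\sum_e a_{j(e)}\sinh(\delta\pm\delta_e)=2a_i\cosh(L/2)\sinh\delta ,
\end{equation}
and all terms on the left are nonnegative.

Call a directed edge $e$ extremal if $\delta_e=\delta$, and let $e$ be an extremal edge from $i$ to $j$. Keeping only its term in \eqref{eq sinh}, with the plus sign, we get $a_j\cosh\delta\le a_i\cosh(L/2)$. Hence $a_j\le a_i$. The equation at $j$ with the minus sign gives $a_i\le a_j$. So equality holds, and all the discarded terms vanish. This means that every other edge at $i$ is extremal when directed towards $i$, and every other edge at $j$ is extremal when directed away from $j$.

By connectedness, every edge has an extremal direction. Each vertex then has at most one incoming and at most one outgoing extremal edge. The graph is therefore a path or a cycle, which is impossible in wild type. Hence $|\delta_e|<L/2$ for all $e$.
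\end{proof}

By this lemma we can renumber $\widehat Q$ so that
\[\tau_s\le\tau_{s+1}\quad\text{for all }s,\]
and we assume this from now on. Vertices of equal slope then lie in one window and are not joined by any path. By Lemma \ref{lem basic}(3), their automorphisms $\theta_s$ commute.

\subsection{Jets and degrees}\label{sect jets}
Let $A$ be a finite-dimensional commutative $\CC$-algebra. Let $S(A)=\mathrm{Hom}(M,A^\times)$ be the variety of $A$-valued points of $S$, and let $K_A$ be its function field. If $A$ has $q$ local factors, then a point of $S(A)$ has $q$ \emph{base points} in $S$. For $A=\CC[\epsilon_1,\dots,\epsilon_e]/(\epsilon_1,\dots,\epsilon_e)^{k+1}$, the points of $S(A)$ are the $k$-jets of maps $(\CC^e,0)\to S$. Birational maps and vector fields on $S$ extend to $S(A)$. The tangent spaces of $S(A)$ are copies of $N\otimes A$, and the value of $f\partial_\beta$ at $p\in S(A)$ is $\beta\otimes f(p)$.

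The action of $S$ on $S(A)$ by multiplication grades the coordinate ring by $M$. Each $v\in N_\RR$ therefore defines a degree $\deg_v$ and an initial form $\ini_v$, which is the part of highest degree. Both extend multiplicatively to $K_A$, and $\deg_v0=-\infty$. For $H\ne0$, the function $v\mapsto\deg_vH$ is continuous, and
\[\deg_v(EH)=\deg_{Ev}H .\]
A function is \emph{bihomogeneous} if it is a quotient of two polynomials that are homogeneous for both $v^+$ and $v^-$. Its \emph{bidegree} is $(\deg_{v^+},\deg_{v^-})$. Nonzero bihomogeneous functions of distinct bidegrees are linearly independent.

Suppose that $v(Z_s)>0$. On the completion of $K_A$ with respect to $\deg_v$ we have
\[\theta_s=\exp\big(\log(1+Z_s^{-1})\,\partial_{\beta_s}\big),\]
as one checks on the $A$-valued functions $z^m$. Consequently
\begin{equation}\label{eq drop}
\deg_v(\theta_s^{\pm1}H-H)\le\deg_vH-v(Z_s),
\end{equation}
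and $\theta_s$ changes neither $\deg_v$ nor $\ini_v$.

Put $w=v^++v^-$. \emph{All limits and infinite sums below are taken in the completion for $\deg_w$}. By \eqref{eq vZ}, $w(Z_s)\to\infty$ as $|s|\to\infty$. So the limits $\Psi_{\pm\infty}$ of \eqref{eq Psi} exist, and we can define
\begin{equation}\label{eq C}
C=\Psi_{-\infty}^{-1}\Psi_{+\infty}=\cdots\theta_{-1}\theta_0\theta_1\cdots=\prod_\tau\exp(X_{F_\tau}).
\end{equation}
Here the slopes $\tau$ increase from left to right, and by \eqref{eq ham}
\begin{equation}\label{eq F}
F_\tau=\sum_{s:\,\tau_s=\tau}\ \sum_{k\ge1}\frac{(-1)^{k-1}}{k^2}Z_s^{-k}.
\end{equation}
By \eqref{eq vZ}, the bidegrees of the terms of $F_\tau$ lie on one ray in $\RR^2$, and different slopes give different rays.

\section{Proof of Theorem \ref{thm main}, the Galois groupoid}\label{sect galois}

The first subsection determines the rational invariants of $\psi$ on all jet spaces. The second deduces the theorem.

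\subsection{Differential invariants}

\begin{proposition}\label{prop inv}
Let $Q$ be wild, let $A$ be a finite-dimensional commutative $\CC$-algebra, and let $H\in K_A$ be fixed by $\psi$. Then $X_fH=0$ for every Laurent polynomial $f$ on $S$.
\end{proposition}

We may assume that $H\ne0$. The proof takes three lemmas.

\begin{lemma}\label{lem bar}
There is a bihomogeneous $\overline H\in K_A$ of bidegree $(0,0)$ such that $H=\Psi_{+\infty}\overline H=\Psi_{-\infty}\overline H$. In particular $C\overline H=\overline H$.
\end{lemma}

\begin{proof}
By \eqref{eq drop}, we have $\deg_{v^\pm}H=\deg_{v^\pm}(EH)=\rho^{\pm1}\deg_{v^\pm}H$. So both degrees are zero, and the initial forms $H^\pm=\ini_{v^\pm}H$ are fixed by $E$.

In the same way, every nonzero $E$-invariant function $G$ has $\deg_{v^\pm}G=0$. The difference $G-\ini_{v^\pm}G$ is invariant and has negative degree, so it vanishes. Thus $G$ is bihomogeneous of bidegree $(0,0)$. This applies to $H^+$ and $H^-$.

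Since $\deg_{v^\pm}(H-H^\pm)<0$, continuity of the degree gives
\[\deg_w(E^tH-H^\pm)=\deg_{\rho^tv^++\rho^{-t}v^-}(H-H^\pm)\longrightarrow-\infty\qquad(t\to\pm\infty).\]
Passing to the limit in $H=\Psi_tE^tH$, we obtain $H=\Psi_{\pm\infty}H^\pm$. Hence $H^+=\ini_wH=H^-$.
\end{proof}

\begin{lemma}\label{lem each}
We have $X_{F_\tau}\overline H=0$ for every slope $\tau$.
\end{lemma}

\begin{proof}
Put $R_\tau=\exp(X_{F_\tau})\overline H-\overline H$. Then $R_\tau$ has the same $w$-degree and initial form as $X_{F_\tau}\overline H$. If it is nonzero, this initial form is bihomogeneous, with bidegree on the ray belonging to $\tau$. Telescoping \eqref{eq C} gives
\[0=C\overline H-\overline H=\sum_\tau\Big(\prod_{\sigma<\tau}\exp(X_{F_\sigma})\Big)R_\tau .\]
Suppose that some $R_\tau$ is nonzero. The maximum of $\deg_wR_\tau$ is attained for finitely many slopes. The products in parentheses preserve initial forms, so the initial forms of these $R_\tau$ add up to zero. But their bidegrees are distinct, a contradiction.
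\end{proof}

Several vertices may have the same slope, for instance when $Q$ has symmetries. We now separate their contributions.

\begin{lemma}\label{lem sep}
For every $s$ there is an integer $e_s>0$ such that the character $U_s=Z_s^{-e_s}$ satisfies $X_{U_s^k}\overline H=0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $I$ be the set of vertices $r$ with $\tau_r=\tau_s$ and $w(Z_r)/w(Z_s)\in\QQ$. Choose positive even integers $e_r$, for $r\in I$, such that $e_rw(Z_r)$ does not depend on $r$. Put $U_r=Z_r^{-e_r}$.

Let $p\in S(A)$ be general, and let $\lambda\colon N\otimes A\to\CC$ be the differential of $\overline H$ at $p$. The component of $X_{F_{\tau_s}}\overline H$ in degree $-ke_sw(Z_s)$ vanishes by Lemma \ref{lem each}. This says that
\begin{equation}\label{eq sep}
\sum_{r\in I}\frac1{e_r}\,\lambda\big(\beta_r\otimes P(U_r(p))\big)=0
\end{equation}
for $P(u)=u^k$ with $k\ge1$. By linearity, \eqref{eq sep} holds for every polynomial $P$ with $P(0)=0$.

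The elements $U_r(p)\in A$ are invertible. Since $p$ is general, $U_r(p)$ and $U_s(p)$ have no common eigenvalue unless $U_r=U_s$. By the Chinese remainder theorem, we can choose $P$ with $P(0)=0$, with $P(U_s(p))=U_s(p)^k$, and with $P(U_r(p))=0$ whenever $U_r\ne U_s$. If $U_r=U_s$, then $e_r\beta_r=e_s\beta_s$ in $N$. So \eqref{eq sep} becomes a positive multiple of $\lambda(\beta_s\otimes U_s(p)^k)=0$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop inv}]
Let $\Gamma$ be the set of $m\in M$ with $X_{z^m}\overline H=0$. By \eqref{eq ham}, if $m,m'\in\Gamma$ and $\omega(m^\sharp,m'^\sharp)\ne0$, then $m+m'\in\Gamma$.

Let $m_1,\dots,m_n$ be the exponents of $U_1,\dots,U_n$. They span $M_\QQ$, and $\Gamma$ contains their positive multiples. By Lemma \ref{lem basic}(3) and connectedness, we can reorder them so that each $m_j$ with $j>1$ pairs nontrivially with an earlier one. Then the polynomial
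\[\Delta(k_1,\dots,k_n)=\prod_{j=2}^n\omega\Big(\sum_{i<j}k_im_i^\sharp,\;m_j^\sharp\Big)\]
is nonzero. If the $k_i$ are positive integers and $\Delta(k)\ne0$, then $\sum k_im_i\in\Gamma$.

Let $p\in S(A)$ be general, with base points $p_1,\dots,p_q$. In the $j$-th local factor of $A$, the element $z^m(p)$ is $z^m(p_j)$ times a polynomial function of $m$. Hence
\[(X_{z^m}\overline H)(p)=\sum_{j=1}^qP_j(m)\,z^m(p_j)\]
for some polynomials $P_j$ on $M_\CC$. Substitute $m=\sum k_im_i$ and multiply by $\Delta(k)$. The result vanishes on $\ZZ_{>0}^n$. The $q$ exponential functions of $k$ that occur are distinct, because $p$ is general, so they are linearly independent over the polynomials. Therefore all $P_j$ vanish, and $\Gamma=M$.

It follows that every $\theta_s$ fixes $\overline H$. By Lemma \ref{lem bar}, $H=\overline H$, and we are done.
\end{proof}

\subsection{Density of jets}
We use a theorem of Amerik and Campana \cite[Th\'eor\`eme 4.1]{AC}. For a dominant rational self-map of an irreducible variety, there is an invariant rational map $\pi$ whose fibre through a very general point is the Zariski closure of the forward orbit of that point.

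\begin{proof}[Proof of Theorem \ref{thm main}]
(a) There are only finitely many cluster variables \cite{FZ}, so $\phi$ has finite order.

(b) By \cite{KS}, each sequence $(x_{s+nt})_t$ satisfies a linear recurrence over $\CC(x_1,\dots,x_n)$. So does the sequence $u_t=\psi^t(Y_1)=x_{1+nt}\,x_{1+n(t+1)}-1$ in $K$. The monic recurrence of least order that holds for all large $t$ is unique. Its coefficients therefore lie in $K$ and are fixed by $\psi$. The denominators of the $u_t$ are unbounded by \cite[Lemma 2.1]{LLMSS}, so the $u_t$ span an infinite-dimensional space over $\CC$. Hence $\psi$ has infinite order, and some coefficient is not constant.

(c) Let $A$ be the product of $q$ copies of $\CC[\epsilon_1,\dots,\epsilon_d]/(\epsilon_1,\dots,\epsilon_d)^{k+1}$. A very general point $p\in S(A)$ consists of jets of coordinate charts at distinct points $p_1,\dots,p_q$. Composing with these charts identifies $\prod_i\Symp_k(p_i)$ with a subvariety $O$ of $S(A)$, which contains the orbit of $p$.

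The variety $O$ is smooth and irreducible, since the symplectic jets that fix a point form a connected group. Its tangent space at $p$ consists of the jets of local Hamiltonian vector fields at the $p_i$. Laurent polynomials can have any prescribed finite jets at these points, so this tangent space is spanned by the $X_f$.

Let $\pi$ be the map given by \cite{AC} for the action of $\psi$ on $S(A)$. By Proposition \ref{prop inv}, $\pi$ is constant along the flows of all $X_f$. Its fibre through $p$ therefore contains a neighbourhood of $p$ in $O$. Hence the orbit of $p$ is dense in $O$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
(1) The statement on functions is the case $k=0$ of Theorem \ref{thm main}(c). Let $\alpha$ be an invariant $2$-form and let $p$ be very general. By the case $k=1$, we have $g^*\alpha=\alpha_p$ for all $g\in\Symp_1(p)$ with target in the domain of $\alpha$. So $\alpha_p$ is fixed by the symplectic group of the tangent space. Thus $\alpha_p=c\,\omega_p$ for some $c\in\CC$, and then $\alpha=c\,\omega$.

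(2), (3) Let $J_k$ be the variety of $k$-jets of immersed curves $(\CC,0)\to S$. It has dimension $d(k+1)$. Every germ of an immersed curve is a coordinate axis in suitable Darboux coordinates, so symplectic jets act transitively on $J_k$. By Theorem \ref{thm main}(c), every element of $J_k$ over a very general point of $S$ has a dense orbit. Hence $J_k$ has no proper closed invariant subvariety that dominates $S$.

Each of the structures in question would produce one. For a distribution, take the $1$-jets tangent to it. For a connection, take the $2$-jets of geodesics. For a family with parameter space $B$, take the closure of the $k$-jets of curves in the smooth loci of general members. This has dimension at most $\dim B+e(k+1)$, which is less than $d(k+1)$ for large $k$.
\end{proof}

\begin{remark}
The points in Theorem \ref{thm main}(c) have to be very general. For example, an automorphism of $Q$ imposes relations on the orbit of $(1,\dots,1)$, as noted in \cite{LLMSS}. The theorem shows that such symmetries never make the Galois groupoid of $\psi$ smaller.
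\end{remark}

\section{Proof of Theorem \ref{thm torelli}, recovering the quiver}\label{sect torelli}

It remains to show that (i) implies (ii). Assume (i), so that $n=n'$, and number both repetition quivers by slope. Objects belonging to $Q'$ carry a prime.

\begin{lemma}\label{lem descend}
The conjugacy descends to a birational map $h\colon S\dashrightarrow S'$ with $h\circ\psi=\psi'\circ h$. Moreover $h^*\omega'=c\,\omega$ for some $c\in\CC^*$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a cocharacter of $(\CC^*)^n$ in the kernel of $\omega$. Then $\kappa(Z_s)=0$ for all $s$. So the action of $\kappa$ commutes with every $\theta_s$, and $E\kappa=-\kappa$. Hence $\phi$ permutes the general orbits of $\kappa$. Their images in $S'$ have dense union and are permuted by $\psi'$. By Corollary \ref{cor main}(3) these images cannot be curves, so they are points. Thus the conjugacy descends, and so does its inverse. The last statement follows from Corollary \ref{cor main}(1).
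\end{proof}

\subsection{Tropical orbits}
Up to positive multiples, the divisorial valuations along which the volume form $\omega^{d/2}$ has a pole are exactly the $-\deg_v$ with $0\ne v\in N$; see \cite[\S1]{GHK}. By Lemma \ref{lem descend}, $h$ matches these valuations with those of $S'$. By continuity in $v$, there is a homogeneous homeomorphism $h^\tr\colon N_\RR\to N'_\RR$ such that
\[\deg_v(h^*u)=\deg_{h^\tr(v)}u\qquad(u\in K').\]
We define $\psi^\tr$ in the same way. Then $h^\tr\psi^\tr=\psi'^{\,\tr}h^\tr$.

For $v\in N_\RR$, put $y_s=\deg_vY_s$. The map $\psi^\tr$ shifts this sequence by $n$. The $Y_s$ are subtraction-free, so \eqref{eq Y} gives
\begin{equation}\label{eq trop}
y_s+y_{s+n}=\sum_{s\to r}[y_r]_+ .
\end{equation}
The automorphism $\theta_s$ preserves $\deg_v$ whenever $v(Z_s)\ge0$. So by Lemma \ref{lem basic}(1), the numbers $y_1,\dots,y_n$ are all nonnegative if and only if $v(Z_1),\dots,v(Z_n)$ are. In that case $y_s=v(Z_s)$ for $1\le s\le n$, and $\psi^\tr(v)=Ev$.

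\begin{lemma}\label{lem eigen}
We have $\rho=\rho'$, and $h^\tr(v^\pm)$ is a positive multiple of $v'^{\pm}$.
\end{lemma}

\begin{proof}
The vector $v'=h^\tr(v^\pm)$ is nonzero and satisfies $\psi'^{\,\tr}(v')=\rho^{\pm1}v'$. By \eqref{eq trop}, its sequence satisfies $(1+\rho^{\pm1})y_s\ge0$. Hence $v'(Z'_s)\ge0$ and $E'v'=\rho^{\pm1}v'$. Thus $\rho\le\rho'$, and equality holds by symmetry. The eigenvalues $\rho^{\pm1}$ are simple, so the claim follows.
\end{proof}

Let $\Pi$ be the plane spanned by $v^+$ and $v^-$. Let $v=av^++bv^-$ with $b>0$ and $a\ne0$. Then $v(Z_s)>0$ for $s\ll0$, so there is a unique orbit $(v_t)_{t\in\ZZ}$ of $\psi^\tr$ with $v_t=E^tv$ for $t\ll0$.

\begin{lemma}\label{lem out}
For $t\gg0$ we have $v_t=E^t\mathrm{out}(v)$, where
\[\mathrm{out}(v)=\begin{cases}v&\text{if }a>0,\\ -E^{-1}v&\text{if }a<0.\end{cases}\]
\end{lemma}

\begin{proof}
Put $u_s=v(Z_s)$, so that $u_s+u_{s+n}=\sum_{s\to r}u_r$. If $a>0$, all $u_s$ are positive and the claim is clear.

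Let $a<0$. By \eqref{eq vZ}, $u_s=-\gamma a_s\sinh(L(\tau_s-\sigma))$ for some $\gamma>0$ and $\sigma\in\RR$. Let $\Sigma$ be the set of $s$ with $\sigma<\tau_s\le\sigma+1$. For $s\in\Sigma$ put $\xi=\tau_s-\sigma$ and
\[m_s=-u_s+\sum_{r\to s,\ r\in\Sigma}u_r
=\gamma\Big(a_s\sinh(L\xi)-\sum_{r\to s}a_r\big[\sinh(L(\xi-\tau_s+\tau_r))\big]_+\Big).\]
Regard the last expression as a function of $\xi\in(0,1]$. Its quotient by $\sinh(L\xi)$ is nonincreasing, because $\tau_s-\tau_r>0$. At $\xi=1$, all $r$ with an arrow $r\to s$ lie in $\Sigma$, so that $m_s=u_{s-n}=0$. Hence $m_s\ge0$.

Using this and Lemma \ref{lem slope}, direct substitution shows that
\[y_s=\begin{cases}u_s&\text{if }\tau_s\le\sigma,\\ -m_s&\text{if }s\in\Sigma,\\ -u_{s-n}&\text{if }\tau_s>\sigma+1\end{cases}\]
solves \eqref{eq trop}. It agrees with the sequence of $v_0$ for $s\ll0$, and hence for all $s$. Its values for $s\gg0$ are positive and equal to $(-E^{-1}v)(Z_s)$, as required.
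\end{proof}

\subsection{Comparing the two products}

\begin{lemma}\label{lem g}
After rescaling $v'^{\pm}$ by positive numbers, there is a field isomorphism $g\colon K'\to K$ with the following properties. It preserves bihomogeneous functions and their bidegrees, it sends $\omega'$ to $c\,\omega$, and it satisfies $Eg=gE'$ and $Cg=gC'$.
\end{lemma}

\begin{proof}
We will use the following observation twice. Let $m\mapsto u_m$ be a homomorphism $M'\to K^*$, and suppose that $\deg_v(u_m-1)<0$ for $m$ in a basis. Then $\sup_m\deg_v(u_m-1)$ is attained on that basis.

\emph{Step 1: initial forms.} By Lemma \ref{lem eigen}, $h^*$ matches $\deg_{v'^+}$ with $\deg_{v^+}$, up to a positive factor. Passing to the associated graded rings and their fraction fields, we get an isomorphism
\[g^+\colon K'\to K,\qquad g^+(z^m)=\ini_{v^+}(h^*z^m).\]
Taking initial forms in $\psi h^*=h^*\psi'$ and $h^*\omega'=c\,\omega$ shows that $Eg^+=g^+E'$ and that $g^+$ sends $\omega'$ to $c\,\omega$.

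Put $u_m=g^+(z^m)/\ini_{v^-}g^+(z^m)$ and $\mu=\sup_m\deg_{v^-}(u_m-1)<0$. Since $E$ permutes the $u_m$, we have $\mu=\rho^{-1}\mu$, so $\mu=-\infty$. Thus every $g^+(z^m)$ is bihomogeneous.

It follows that $h^\tr|_\Pi$ agrees near $v^+$ with a linear map $\Lambda^+$ that intertwines $E$ and $E'$. This map is injective because $h^\tr$ is. So it sends $v^\pm$ to nonzero multiples of $v'^\pm$. Starting from $v^-$, we obtain $g^-$ and $\Lambda^-$ in the same way.

\emph{Step 2: the sign.} The map $h^\tr$ sends orbits to orbits. The orbits in Lemma \ref{lem out} approach the direction $v^\pm$ as $t\to\pm\infty$. Therefore
\[\Lambda^+\mathrm{out}(v)=\mathrm{out}'(\Lambda^-v).\]
Suppose that $\Lambda^-v^+$ is a negative multiple of $v'^+$. The vectors $v$ with $a>0$ then give $\Lambda^+=-E'^{-1}\Lambda^-$. Those with $a<0$ give $-E'^{-1}\Lambda^+=\Lambda^-$. So $E'^{\,2}$ is the identity on $\Pi'$, which is false.

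Hence $\Lambda^-v^+$ is a positive multiple of $v'^+$, and the vectors with $a>0$ give $\Lambda^+=\Lambda^-$. Rescale $v'^\pm$ so that this map sends $v^\pm$ to $v'^\pm$. This shifts all slopes $\tau'_s$ by one constant. Now $g^+$ and $g^-$ preserve bidegrees, so they extend to the completions.

\emph{Step 3: limits.} Put $\eta_t=E^th^*E'^{-t}$, and now let $u_m=h^*(z^m)/g^\pm(z^m)$. Since $\deg_{v^\pm}(u_m-1)<0$, the observation above gives
\[\sup_m\deg_w\Big(\frac{\eta_t(z^m)}{g^\pm(z^m)}-1\Big)=\sup_m\deg_{E^tw}(u_m-1)\longrightarrow-\infty\qquad(t\to\pm\infty).\]
So $\eta_t$ tends to $g^\pm$ with uniformly small relative error, first on monomials and then on all of $K'$. From $h^*=\Psi_t\,\eta_t\,(\Psi_t')^{-1}$ we obtain
\[h^*=\Psi_{+\infty}\,g^+\,(\Psi'_{+\infty})^{-1}=\Psi_{-\infty}\,g^-\,(\Psi'_{-\infty})^{-1}.\]
Taking initial forms on monomials shows that $g^+=g^-$. Call this map $g$. The last equation then says that $Cg=gC'$.
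\end{proof}

We set $F_\tau=0$ if no vertex has slope $\tau$.

\begin{lemma}\label{lem F}
We have $cF_\tau=g(F'_\tau)$ for all $\tau$.
\end{lemma}

\begin{proof}
Since $g$ sends $\omega'$ to $c\,\omega$, it conjugates $X_{F'_\tau}$ to the Hamiltonian vector field of $G_\tau=c^{-1}g(F'_\tau)$. Thus
\[\prod_\tau\exp(X_{F_\tau})=\prod_\tau\exp(X_{G_\tau}).\]
Suppose that some $F_\tau-G_\tau$ is nonzero, and let $\delta<0$ be the largest $w$-degree of these differences. Let $D$ be the sum over $\tau$ of their components of degree $\delta$. The nonzero summands have distinct bidegrees, so $D\ne0$.

Expand both products as series of homogeneous differential operators. A term of degree $\delta$ that is a product of two or more vector fields involves only components of degree greater than $\delta$. These are the same on both sides. So comparison in degree $\delta$ gives $X_D=0$. Then $D$ is constant, which contradicts $\delta<0$.
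\end{proof}

\begin{proof}[Proof of Theorem \ref{thm torelli}]
We first show that $g$ is monomial. Fix a slope $\tau$. Consider those characters $Z_s$ and $Z'_r$ of slope $\tau$ whose degrees lie in one class modulo $\QQ^*$. Choose positive even integers $e_s$ and $e'_r$ such that all $U_s=Z_s^{-e_s}$ and $U'_r=g(Z'_r)^{-e'_r}$ have the same degree. By \eqref{eq F} and Lemma \ref{lem F},
\[c\sum_se_s^{-2}\,U_s^k=\sum_r(e'_r)^{-2}\,(U'_r)^k\qquad(k\ge1).\]
The sequences of powers of distinct nonzero elements of a field are linearly independent. Hence every $U'_r$ equals some $U_s$, and $c>0$. Since the $Z'_r$ span $M'_\QQ$, some positive power of each $g(z^m)$ is a character. Therefore $g(z^m)$ is a root of unity times a character, and $g$ induces an isomorphism $M'\to M$.

Let $V$ be a primitive character of $S$ with $v^\pm(V)>0$. Let $V'$ be the primitive character of $S'$ with $g(V')=\chi V$, where $\chi$ is a root of unity. For $j\ge1$, let $\mu_j$ be the number of $s$ with $Z_s=V^j$, and define $\mu'_j$ in the same way from $V'$. Keeping only the powers of $V$ in Lemma \ref{lem F}, we get
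\[\sum_jc\,\mu_j\sum_{k\ge1}\frac{(-V^{-j})^k}{k^2}=\sum_j\mu'_j\sum_{k\ge1}\frac{(-\chi^{-j}V^{-j})^k}{k^2}.\]
We claim that the $j$-th summands on the two sides agree. If this holds for all smaller indices, then the coefficient of $V^{-j}$ gives $c\mu_j=\chi^{-j}\mu'_j$. Since $c>0$ and $|\chi|=1$, we conclude that $c\mu_j=\mu'_j$, and that $\chi^j=1$ if $\mu_j\ne0$. This proves the claim.

Each quiver has exactly $n$ vertices with slope in $[0,1)$. Adding the equalities $c\mu_j=\mu'_j$ for these slopes gives $cn=n$, so $c=1$. Hence there is a slope-preserving bijection $s\mapsto s'$ between these two windows such that $g(Z'_{s'})=Z_s$.

Now $g$ is symplectic, so $\omega(\beta_s,\beta_r)=\omega'(\beta'_{s'},\beta'_{r'})$. If $\tau_s<\tau_r$, these numbers count the paths from $s$ to $r$ and from $s'$ to $r'$, by Lemma \ref{lem basic}(3). If $\tau_s\ge\tau_r$ and $s\ne r$, there are no such paths, by Lemma \ref{lem slope}. So the two windows have the same path matrix. The path matrix of an acyclic quiver is $(1-T)^{-1}$, where $T$ is its arrow matrix. The two windows are therefore isomorphic quivers. Hence $\widehat Q\cong\widehat Q'$ as translation quivers, and (ii) follows from Section \ref{sect rep}.
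\end{proof}

\section{Examples}\label{sect examples}

\subsection{Kronecker quivers}
For two vertices joined by $m$ arrows, the recursion is $x_{s-1}x_{s+1}=1+x_s^m$, and $\psi=\phi$. If $m=1$, the map has order $5$. If $m=2$, it fixes $(x_1^2+x_2^2+1)/(x_1x_2)$. If $m\ge3$, its Galois groupoid consists of all local maps that preserve $d\log x_1\wedge d\log x_2$.

\subsection{A wild quiver with three vertices}
The wild example of \cite{LLMSS} has arrows $3\to2\to1$ and two arrows $3\to1$. The torus $S$ has coordinates $u=x_2x_3^2$ and $v=x_3/x_1$, and $\omega=d\log u\wedge d\log v$. With $Y_3=v^2(1+u)^2(1+v+uv)/u$, the reduced map is
\[\psi(u,v)=\Big(\frac{(1+v+uv)(1+Y_3)^2}{u},\ \frac{1+Y_3}{v(1+u)}\Big).\]
It sends $(1,1)$ to $(507,13/2)$, which is the image in $S$ of the frieze point $(2,3,13)$. The map $\phi$ preserves the fibration over $S$, so the reduction in Theorem \ref{thm main} is necessary.

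\subsection{Type $\mathbb{E}_{10}$}
Take a tree with three arms of lengths $1$, $2$ and $6$. It is wild and has a perfect matching, so $d=n=10$. Its Coxeter polynomial is Lehmer's polynomial, and eight of its ten roots lie on the unit circle. The monomial map $E$ preserves a flat connection and ten foliations by curves. By Corollary \ref{cor main}, the frieze map preserves no connection and no nontrivial foliation.

\subsection{Quivers with the same Coxeter polynomial}\label{ex cospectral}
Let $Q_{a,b}$ have $a$ arrows $2\to1$ and $b$ arrows $3\to2$. Its Coxeter polynomial is
\[(x+1)\big(x^2-(a^2+b^2-2)x+1\big).\]
So $Q_{1,7}$ and $Q_{5,5}$ have the same Coxeter polynomial, and their frieze maps have the same algebraic entropy $\log(24+5\sqrt{23})$. Reflections do not change the underlying graph. By Theorem \ref{thm torelli}, no birational change of variables turns one recursion into the other. The same holds for any two wild trees that are cospectral but not isomorphic.

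\end{document}
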